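# Simultaneous Feedback Edge Set by breadth-first search on 2-cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrawal, Panolan, Saurabh and Zehavi proved that Simultaneous Feedback Edge Set with $\alpha$ colours and budget $k$ can be solved in deterministic time $2^{\omega k\alpha+\alpha\log k}n^{O(1)}$, and in polynomial time when $\alpha=2$. Their proof relies on algorithms for linear matroid parity. We give an elementary, self-contained proof. The algorithm deletes edges one at a time and remembers only the 2-core of each colour class. One short induction bounds the number of states. The running time improves to $O(3.62^{k\alpha}n^2)$, plus the time to read the input.

## 1. The theorem

An instance of **Simultaneous Feedback Edge Set** (Sim-FES) consists of a graph $G=(V,E)$, colour classes $E_1,\dots,E_\alpha\subseteq E$, and an integer $k\ge1$. The classes may overlap. A *solution* is a set $S\subseteq E$ such that every $E_i\setminus S$ is a forest. The question is whether there is a solution with $|S|\le k$. We write $n=|V|$ and $m=|E|$. Loops and parallel edges are allowed, and a loop or a pair of parallel edges is a cycle.

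**Theorem.**

**(a)** *Sim-FES can be solved deterministically in time $O(3.62^{k\alpha}n^2+\alpha m)$.*

**(b)** *For $\alpha=2$ it can be solved deterministically in polynomial time.*

The term $\alpha m$ accounts for reading the input. The matrix multiplication exponent satisfies $\omega\ge2$, so $3.62<2^\omega$. Hence the theorem contains the main theorem of Agrawal et al. [1, Theorem 3.1] together with its running time [1, Lemma 3.2], whatever the value of $\omega$. The hardness results, kernel and dual parameterization in [1] are separate results and are not treated here.

### Previous work

The proof in [1] guesses how many solution edges have each colour. It represents an elongation of the cographic matroid of each colour over a field of rational functions. It then pads the edges with dummy elements and solves an instance of $\alpha$-Matroid Parity. The difficulty lies in the cited tools:

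- deterministic representation of elongations [8];
- parameterized matroid parity through representative families [6, 8, 10];
- for $\alpha=2$, Lovász's linear matroid parity algorithm [9].

Faster algebraic subroutines have since been found. Brand and Pratt [3] solve $\alpha$-Matroid Parity with $k$ blocks, and $\alpha$-Matroid Intersection in rank $k$, in deterministic time $O^*(4^{k\alpha})$ over $\mathbb Q$. They use symbolic differentiation of determinants. Eiben, Koana and Wahlström [5] use determinantal sieving to obtain randomized times $O^*(2^{k\alpha})$ and $O^*(2^{k(\alpha-2)})$, respectively, in characteristic 2. These algorithms apply to Sim-FES once suitable matroid representations have been constructed. The randomized bounds are better than ours, but they do not give the deterministic theorem.

Combinatorial algorithms are known for the *vertex*-deletion version. Agrawal, Lokshtanov, Mouawad and Saurabh [2] obtain time $O^*(23^{k\alpha})$. Ye [15] and Saito and Tamura [11] first list representations of the minimal solutions for each colour and then solve hitting set problems. The bounds in these papers are larger than $2^{\omega k\alpha}$.

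### What is new

The new step is to solve Sim-FES by a direct search over tuples of 2-cores. This proves (a) without matroids, linear algebra, guessing or any external theorem. To my knowledge it also gives the best deterministic bound for the problem.

The counting bound behind the search is known. In work on the Bethe approximation, Watanabe and Fukumizu [13, 14] showed that a connected graph with cyclomatic number $r$ has at most
$$\Big(\tfrac{5+\sqrt5}{2}\Big)^{r-1}+\Big(\tfrac{5-\sqrt5}{2}\Big)^{r-1}$$
spanning subgraphs with no vertex of degree one, with equality for cubic graphs. They derive this from a graph polynomial identity. Section 3 proves the slightly weaker form that we need by a direct induction.

For (b), we observe that the problem asks for a largest common forest of two graphs. The classical augmenting path method for matroid intersection therefore suffices, and matroid parity is unnecessary. Section 5 includes that argument in full.

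## 2. Notation

We identify an edge set $H$ with the graph $(V,H)$, and write $H-e$ and $H+e$ for $H\setminus\{e\}$ and $H\cup\{e\}$. A loop contributes two to the degree of its vertex.

The *cyclomatic number* of $H$ is
$$r(H)=|H|-n+(\text{number of components of }(V,H)).$$
Forests have $r=0$. Deleting an edge lowers $r$ by one if the edge lies on a cycle, and leaves $r$ unchanged otherwise.

An edge set is *leafless* if no vertex has degree exactly one in it. A union of leafless sets is leafless, so every $H$ has a unique largest leafless subset. This is its *2-core*, written $\operatorname{core}(H)$. It is found in linear time by repeatedly deleting an edge at a vertex of degree one, since such an edge lies in no leafless subset. We use two properties:

$$\operatorname{core}(H)=\emptyset\iff H\text{ is a forest},\tag{1}$$

$$\operatorname{core}(H-e)=\operatorname{core}\big(\operatorname{core}(H)-e\big).\tag{2}$$

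Property (1) holds because a cycle is leafless and every nonempty forest has a leaf. Property (2) holds because $H-e$ and $\operatorname{core}(H)-e$ have the same leafless subsets.

## 3. There are few leafless sets

Let $\varphi=(1+\sqrt5)/2$, so that $1+\varphi=\varphi^2$. Put $c=1+\varphi^2=3.618\ldots$

**Lemma.** *Every edge set $H$ has at most $c^{\,r(H)}$ leafless subsets.*

*Proof.* Place $t\ge0$ tokens on the vertices, allowing several on one vertex. Call $A\subseteq H$ *good* if
$$\deg_A(v)+(\text{number of tokens on }v)\ne1\qquad\text{for every vertex }v.$$
We show by induction on $|H|$ that there are at most $c^{\,r(H)}\varphi^t$ good sets. The lemma is the case $t=0$.

If $H=\emptyset$, there is at most one good set. Otherwise we choose an edge $e\in H$ and split the good sets into two kinds.

- If $e\notin A$, then $A$ is good in $H-e$ with the same tokens.
- If $e\in A$, then $A-e$ is good in $H-e$ after we add a token at each end of $e$.

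If $H$ has a cycle, choose $e$ on it. Then $r(H-e)=r(H)-1$, so the number of good sets is at most
$$c^{\,r(H)-1}\big(\varphi^t+\varphi^{t+2}\big)=c^{\,r(H)}\varphi^t.$$

If $H$ is a forest, then $r(H)=r(H-e)=0$. Choose $e$ at a leaf $v$, and let $d$ be the number of tokens on $v$. Since $v$ is isolated in $H-e$, good sets in $H-e$ stay good when we discard all tokens on $v$. Hence at most $\varphi^{t-d}$ good sets avoid $e$, and at most $\varphi^{t-d+1}$ contain $e$.

- If $d=0$, every good set avoids $e$, so there are at most $\varphi^t$.
- If $d=1$, every good set contains $e$, so there are at most $\varphi^t$.
- If $d\ge2$, there are at most $\varphi^{t-2}+\varphi^{t-1}=\varphi^t$. ∎

## 4. Proof of (a)

**Algorithm.**

1. If $r(E_i)>k$ for some $i$, answer No.
2. Set $L:=\{(\operatorname{core}(E_1),\dots,\operatorname{core}(E_\alpha))\}$.
3. Repeat $k$ times:
$$L:=L\cup\Big\{\big(\operatorname{core}(K_1-e),\dots,\operatorname{core}(K_\alpha-e)\big)\ :\ (K_1,\dots,K_\alpha)\in L,\ e\in E\Big\}.$$
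4. Answer Yes if and only if $(\emptyset,\dots,\emptyset)\in L$.

**Correctness.** Step 1 is correct because each deletion lowers $r(E_i)$ by at most one. By (2) and induction on $j$, after $j$ rounds of Step 3 we have
$$L=\Big\{\big(\operatorname{core}(E_1\setminus S),\dots,\operatorname{core}(E_\alpha\setminus S)\big)\ :\ S\subseteq E,\ |S|\le j\Big\}.$$
By (1), Step 4 therefore answers Yes exactly when there is a solution of size at most $k$.

**Running time.** Step 1 takes time $O(\alpha(n+m))$. Suppose it does not reject. The $i$-th entry of every tuple in $L$ is a leafless subset of $E_i$, so the Lemma gives
$$|L|\le\prod_{i=1}^{\alpha}c^{\,r(E_i)}\le c^{k\alpha}.$$
Thus the algorithm runs in time $c^{k\alpha}$ times a polynomial in the input size.

For the precise bound, discard the edges that have no colour. Since $|E_i|\le n+r(E_i)\le n+k$, the number of remaining edges is $m'\le\alpha(n+k)$. Run Step 3 as a breadth-first search, expanding each tuple only once, and store the tuples as bit strings in a trie. Each tuple has at most $m'$ successors, and each successor is computed and looked up in time $O(\alpha(n+m'))$. As $c<3.62$, the total is
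$$O\big(c^{k\alpha}\alpha(n+m')^2\big)=O\big(c^{k\alpha}(k\alpha)^3n^2\big)=O\big(3.62^{k\alpha}n^2\big).\qquad∎$$

Following parent pointers back from $(\emptyset,\dots,\emptyset)$ also produces a minimum solution.

## 5. Proof of (b)

For $i=1,2$, form a graph $\Gamma_i$ from $(V,E_i)$ by adding each edge of $E\setminus E_i$ as an isolated edge on two new vertices. Both graphs have edge set $E$. A set $S$ is a solution exactly when $E\setminus S$ is a forest in both graphs. So it suffices to find a largest *common forest*.

This is a special case of matroid intersection, solved by Edmonds [4] and Lawler [7]. For completeness we give the standard argument (see [12, Chapter 41]) in terms of graphs. Given a common forest $I$, it either finds a larger one or shows that $I$ is largest.

For $y\in E\setminus I$, let $C_i(y)$ be the unique cycle of $I+y$ in $\Gamma_i$, or $\emptyset$ if there is none. Let $Y_i=\{y\in E\setminus I: C_i(y)=\emptyset\}$. Define a digraph on $E$ with the following arcs, for $x\in I$ and $y\notin I$:
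$$x\to y\ \text{ if }x\in C_1(y),\qquad\qquad y\to x\ \text{ if }x\in C_2(y).$$

**Case 1: there is a path from $Y_1$ to $Y_2$.** Take a shortest one, $y_0,x_1,y_1,\dots,x_\ell,y_\ell$, where $\ell\ge0$. Put
$$I'=\big(I\setminus\{x_1,\dots,x_\ell\}\big)\cup\{y_0,\dots,y_\ell\}.$$

In $\Gamma_1$, start from the forest $I+y_0$. For $j=1,\dots,\ell$, add $y_j$ and remove $x_j$. Because the path is shortest, $C_1(y_j)$ contains none of the previously removed edges $x_1,\dots,x_{j-1}$. So adding $y_j$ creates exactly the cycle $C_1(y_j)$, and removing $x_j$ destroys it. Hence $I'$ is a forest in $\Gamma_1$.

In $\Gamma_2$, start from the forest $I+y_\ell$. For $j=\ell,\dots,1$, add $y_{j-1}$ and remove $x_j$. The same argument applies, since $C_2(y_{j-1})$ contains $x_j$ but none of $x_{j+1},\dots,x_\ell$. Thus $I'$ is a common forest of size $|I|+1$.

**Case 2: there is no such path.** Let $R$ be the set of elements reachable from $Y_1$. Then $Y_1\subseteq R$, $R\cap Y_2=\emptyset$, and no arc leaves $R$.

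- For $y\in R\setminus I$, the cycle $C_2(y)$ exists and lies in $(I\cap R)+y$. So $I\cap R$ is a maximal forest within $R$ in $\Gamma_2$.
- For $y\in E\setminus(R\cup I)$, the cycle $C_1(y)$ exists and lies in $(I\setminus R)+y$. So $I\setminus R$ is a maximal forest within $E\setminus R$ in $\Gamma_1$.

All maximal forests of a graph have the same size. Every common forest $J$ therefore satisfies
$$|J|=|J\cap R|+|J\setminus R|\le|I\cap R|+|I\setminus R|=|I|.$$

Starting from $I=\emptyset$, we reach Case 2 after at most $m$ augmentations, each taking polynomial time. We then answer Yes if and only if $m-|I|\le k$. ∎
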